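\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\ox}{\otimes}
\newcommand{\hox}{\mathbin{\widehat\otimes}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{^{\mathsf{op}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{theorem}[subsection]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title{Multiplier Hopf algebras with a polynomial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The antipode of a multiplier Hopf algebra $A$ takes its values, a priori, only in the multiplier algebra. It is proved, over any field, that if either the multiplication or the comultiplication of $A$ satisfies a polynomial identity, then $A$ is {\em regular}: the antipode is a bijection of $A$ onto itself. The same is shown to hold when the simple modules have bounded dimension. No unit, integral, chain condition or finite generation is assumed. For ordinary Hopf algebras, it follows that every PI Hopf algebra has a bijective antipode; this is also proved for every Hopf algebra whose simple comodules have bounded dimension. For an arbitrary multiplier Hopf algebra, the image of the antipode is shown either to lie in $A$ or to meet $A$ trivially, and each value of the antipode is shown to agree with an element of $A$ on all modules up to any prescribed dimension.
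\end{abstract}

\maketitle

\section{Introduction}

Inversion in a group is an involution, and so is the antipode of any Hopf algebra which is commutative or cocommutative. For a general Hopf algebra the antipode may fail to be surjective \cite{Takeuchi} or injective \cite{Schauenburg}, and much work has gone into finding conditions which make it bijective. One such condition is that the coradical be cocommutative: see \cite{Takeuchi} and \cite[Corollary~5.2.11]{Montgomery}. Skryabin \cite{Skryabin:antipode} proved bijectivity for Hopf algebras which are finitely generated, noetherian and satisfy a polynomial identity, and conjectured it for all noetherian ones. Sciandra \cite{Sciandra} has recently proved the conjecture, assuming only finite uniform dimension.

For the {\em multiplier Hopf algebras} of Van Daele \cite{VanDaele:mha} there is a further difficulty. The algebra $A$ need not have a unit, and the axioms only provide an antipode with values in the multiplier algebra $M(A)$. B\"ohm and Lack \cite{BohmLack} constructed such a multiplier-valued antipode for multiplier Hopf monoids in braided monoidal categories. To obtain an automorphism of $A$ itself, and to treat comodules and Hopf modules, they assume forms of {\em regularity}, as does most of the literature on the subject. How much is being assumed is not understood. Van Daele \cite{VanDaele:single} records as open the problem of finding non-trivial examples which are not regular, and no example seems to be known in which the antipode leaves $A$. The methods used for Hopf algebras do not apply directly, since they start from finite-dimensional subcoalgebras, and a multiplier Hopf algebra need have none.

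In this paper we work in the category of vector spaces over an arbitrary field, and show that commutativity and cocommutativity can be replaced by arbitrary polynomial identities. More precisely, {\em a multiplier Hopf algebra is regular whenever one of the following holds:
\begin{itemize}
\item[{\rm (i)}] its multiplication satisfies a polynomial identity;
\item[{\rm (ii)}] its comultiplication satisfies a polynomial identity;
\item[{\rm (iii)}] its simple modules have bounded finite dimension.
\end{itemize}}
\noindent
This is Theorem~\ref{thm:main} together with Corollary~\ref{cor:bounded}. To our knowledge it is new even when $A$ has a unit. In that case (i) removes both the noetherian and the finite generation hypotheses from Skryabin's result. It is independent of Sciandra's theorem, since a PI Hopf algebra can have infinite uniform dimension.

First we study the range of the antipode. We show that it lies in $A$ as soon as it contains one non-zero element of $A$, and we produce such an element from a polynomial identity. Next we prove that an ordinary Hopf algebra has a bijective antipode if its simple comodules have bounded dimension. We then reduce the regularity of $A$ to that statement, applied to one of two Hopf algebras attached to $A$. Finally we use ultraproducts to control the antipode of an arbitrary multiplier Hopf algebra on modules of bounded dimension, which gives (iii).

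We do not decide whether the antipode of {\em every} multiplier Hopf algebra takes its values in the algebra. Proposition~\ref{prop:range} and Theorem~\ref{thm:bounded}, which hold without further hypotheses, restrict what a counterexample could look like.

\section{Background}

\subsection{The setting}\label{sect:setting}
Fix a field $k$. A {\em multiplier Hopf algebra} is a non-zero algebra $A$ with non-degenerate multiplication $m$, together with a homomorphism $\Delta\colon A\to M(A\ox A)$ such that
$$
t_1(a\ox b)=\Delta(a)(1\ox b)\qquad\text{and}\qquad t_2(a\ox b)=(a\ox 1)\Delta(b)
$$
define bijections of $A\ox A$, and such that $t_2\ox\id$ commutes with $\id\ox t_1$. In the language of \cite{BohmLack} it is a non-zero, non-degenerate multiplier Hopf monoid in vector spaces. Throughout, $A$ denotes such an algebra, and we write $\Delta(a)=a_1\ox a_2$.

We use the following facts from \cite{VanDaele:mha} and, for a general field, \cite[Section~3]{BohmLack}. There is a multiplicative counit $\eps\colon A\to k$, with $m=(\eps\ox\id)t_1=(\id\ox\eps)t_2$. There is an anti-multiplicative antipode $S\colon A\to M(A)$, given by
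$$
S(a)b=(\eps\ox\id)t_1^{-1}(a\ox b)\qquad\text{and}\qquad bS(a)=(\id\ox\eps)t_2^{-1}(b\ox a).
$$
It satisfies $S(a_1)a_2b=\eps(a)b=ba_1S(a_2)$, as well as
\begin{equation}\label{eq:inverse}
\begin{aligned}
(c\ox 1)\cdot t_1^{-1}(a\ox b)&=(\id\ox S)t_2(c\ox a)\cdot(1\ox b),\\
t_2^{-1}(c\ox a)\cdot(1\ox b)&=(c\ox 1)\cdot(S\ox\id)t_1(a\ox b).
\end{aligned}
\end{equation}
We have $S(A)A=A=AS(A)$ and $\Delta(A)(A\ox A)=A\ox A=(A\ox A)\Delta(A)$. Thus $\Delta$, $\eps$ and $S$ extend to $M(A)$, and there $\eps S=\eps$ and $\Delta S=(S\ox S)\Delta\op$.

Moreover $A$ has {\em local units} \cite{VanDaeleVercruysse}: for any finite subset $F$ there is an $e\in A$, not necessarily idempotent, with $eb=b=be$ for all $b\in F$. Since $S(A)A=A=AS(A)$, there is also an $e$ with $S(e)b=b=bS(e)$ for all $b\in F$.

One calls $A$ {\em regular} if
$$
t_3(a\ox b)=(1\ox b)\Delta(a)\qquad\text{and}\qquad t_4(b\ox a)=\Delta(a)(b\ox 1)
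$$
also define bijections of $A\ox A$. This is equivalent to $S$ being a bijection of $A$ onto $A$: see \cite[Proposition~5.2]{VanDaele:mha}, or Proposition~\ref{prop:range} below.

\subsection{Modules}
An {\em $A$-module} will mean a left module $X$ with $AX=X$. Any finite subset of $X$ is then fixed by an element of $A$, the action extends to $M(A)$, and $A\ox_AX\cong X$. Modules form a monoidal category by means of $\Delta$ and $\eps$. A finite-dimensional module $X$ has a left dual $X^*$, on which $a$ acts by the transpose of $S(a)$. For a field extension $K$ of $k$ we write $A_K$ for the multiplier Hopf algebra $A\ox K$ over $K$, and $X_K$ for the $A_K$-module $X\ox K$.

\subsection{Convolution algebras}
Let $B$ be the space of functionals on $A$ of the form $\omega(-\,b)$, with $\omega\in A^*$ and $b\in A$. Let $B_0\subseteq B$ consist of those of the form $\omega(c-b)$, with $c\in A$ as well. Such functionals extend to $M(A)$ by the same formulas. Both $B$ and $B_0$ are algebras with unit $\eps$ under
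$$
(\phi\psi)(a)=\phi(a_1)\psi(a_2).
$$
They are closed under this product because any element of $A\ox A$ is fixed, on both sides, by some $\Delta(e)$. Using $t_1$ and $t_2$ respectively, $A$ becomes a left $B$-module and a right $B_0$-module:
$$
\phi\triangleright a=a_1\phi(a_2),\qquad a\triangleleft\phi=\phi(a_1)a_2 .
$$

\subsection{Two associated Hopf algebras}\label{sect:two}
The matrix coefficients of the finite-dimensional $A$-modules span a subalgebra $A^\circ$ of $B_0$. Since these modules have left duals, $A^\circ$ is an ordinary Hopf algebra. Its finite-dimensional right comodules are the finite-dimensional $A$-modules, the coaction $x\mapsto x_0\ox x_1$ being related to the action by $ax=x_1(a)x_0$.

A finite square matrix $u$ over $M(A)$ is {\em multiplicative} if $\Delta(u_{ij})=\sum_l u_{il}\ox u_{lj}$ and $\eps(u_{ij})=\delta_{ij}$. The entries of such matrices span a bialgebra $A^{c}\subseteq M(A)$ which is stable under $S$. It too is a Hopf algebra. Indeed, for $h\in A^c$ and $a,b\in A$,
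$$
S(a_1)S(h_1)h_2a_2b=\eps(ha)b=\eps(h)S(a_1)a_2b.
$$
Since $t_1$ is onto and $AS(A)=A$, this gives $S(h_1)h_2=\eps(h)1$. The other antipode identity follows symmetrically.

\subsection{Polynomial identities}\label{sect:PI}
An algebra satisfying a polynomial identity, or {\em PI algebra}, satisfies a non-zero multilinear identity, say of degree $d$, and this persists under extension of scalars. We use Kaplansky's theorem in the following form (see \cite[Chapter~1]{Rowen}). Each simple module has dimension at most $d^2/4$ over the centre of its endomorphism ring. Over an algebraically closed field, each finite-dimensional simple module has dimension at most $d/2$.

We say that {\em the comultiplication of $A$ satisfies a polynomial identity} if there are scalars $\lambda_\sigma$, indexed by the permutations of $\{1,\dots,d\}$ and not all zero, such that
\begin{equation}\label{eq:coPI}
\sum_\sigma\lambda_\sigma\,a_{\sigma(1)}\ox\cdots\ox a_{\sigma(d)}=0
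\quad\text{in } M(A^{\ox d}),\quad\text{for all } a\in A .
\end{equation}
For a Hopf algebra this says that the dual algebra is PI. In general it implies that $B$ and $B_0$ are PI algebras. It is inherited by each $A_K$. It also holds for $a\in M(A)$: to test it on a given element of $A^{\ox d}$, we may replace $a$ by $ae$ for a suitable local unit $e$.

\section{The range of the antipode}

Assertion (b) below says that the underlying multiplier bimonoid is regular in the sense of \cite{BohmLack}.

\begin{proposition}\label{prop:range}
For any multiplier Hopf algebra $A$, the following assertions are equivalent.
\begin{itemize}
\item[{(a)}] $S(A)\subseteq A$.
\item[{(b)}] The maps $t_3$ and $t_4$ take their values in $A\ox A$.
\item[{(c)}] For some $a,b\in A$, the multiplier $\Delta(a)(b\ox 1)$ is a non-zero element of $A\ox A$.
\item[{(d)}] $S(A)\cap A\neq 0$.
\end{itemize}
When they hold,
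\begin{equation}\label{eq:t34}
t_4(b\ox a)=t_1(\id\ox S)t_2(a\ox b),\qquad
t_3(a\ox b)=t_2(S\ox\id)t_1(b\ox a).
\end{equation}
\end{proposition}

\begin{proof}
For $a,b\in A$ put $\eta=(\id\ox S)t_2(a\ox b)\in A\ox S(A)$. By \eqref{eq:inverse} we have $\eta(1\ox c)=(a\ox 1)\,t_1^{-1}(b\ox c)$, and so
$$
t_1\big(\eta(1\ox c)\big)=\Delta(a)(b\ox c)\qquad\text{for all } c\in A.
$$
Now $t_1$ commutes with right multiplication by $1\ox c$. Hence $\eta$ lies in $A\ox A$ if and only if $\Delta(a)(b\ox 1)$ does, and in that case $t_1(\eta)=\Delta(a)(b\ox 1)$. Together with the symmetric statement for $t_3$, this proves (a)$\Rightarrow$(b) and \eqref{eq:t34}. It also proves (c)$\Rightarrow$(d), since (c) makes $\eta$ a non-zero element of $A\ox(S(A)\cap A)$. The implication (b)$\Rightarrow$(c) is clear.

(d)$\Rightarrow$(a). The subspace $J=\{b\in A\mid S(b)\in A\}$ is an ideal, and $S$ induces an injection $A/J\to M(A)/A$. We claim that
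\begin{equation}\label{eq:J}
t_1^{-1}(J\ox A)\subseteq J\ox A .
\end{equation}
Let $b\in J$ and $c\in A$. Choose $f\in A$ such that $1\ox f$ fixes $t_1^{-1}(b\ox c)$ from the left, and then $e$ with $fS(e)=f$. Write $t_1(b\ox e)=\sum x_i\ox y_i$. Since $S$ reverses the comultiplication,
$$
\sum fS(y_i)\ox S(x_i)=(f\ox 1)\Delta(S(b)),
$$
and this lies in $A\ox A$ because $S(b)\in A$. Thus $\sum x_i\ox fS(y_i)\in J\ox A$. On the other hand
$$
t_1^{-1}(b\ox c)=\sum x_i\ox fS(y_i)c .
$$
Indeed, after left multiplication by any $g\ox 1$, both sides become $gb_1\ox fS(b_2)c$, by \eqref{eq:inverse}. This proves \eqref{eq:J}.

Applying $\eps\ox\id$ to \eqref{eq:J} gives $S(J)A\subseteq\eps(J)A$. By (d) we have $S(J)\ne0$, so there is some $b\in J$ with $\eps(b)=1$. For any $c\in A$ we now have $c=m\,t_1^{-1}(b\ox c)\in JA\subseteq J$. Thus $J=A$.
\end{proof}

The next lemma is a form of the classical staircase argument of PI theory.

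\begin{lemma}\label{lem:staircase}
Let $R$ be a PI algebra and $X$ a non-zero left $R$-module. There exist a non-zero $x\in X$ and a finite set $F\subseteq X$ such that every element of $R$ annihilating $F$ also annihilates $Rx$.
\end{lemma}

\begin{proof}
Let $p(y_1,\dots,y_d)$ be a multilinear identity of $R$, with the variables numbered so that the coefficient of $y_d\cdots y_1$ is non-zero. Suppose that the assertion fails, and take any $x_0\ne0$. For $j=0,\dots,d$ we can then choose successively $r_j,s_j\in R$ such that, writing $v_j=r_jx_j$ and $x_{j+1}=s_jv_j$, we have
$$
x_{j+1}\neq0\qquad\text{and}\qquad s_jv_i=0\ \text{ for } i<j .
$$
Put $y_j=r_js_{j-1}$ for $1\le j\le d$. Then $y_jv_{j-1}=v_j$, while $y_jv_i=0$ for $i<j-1$. A product of $y_1,\dots,y_d$ in any order other than $y_d\cdots y_1$ therefore annihilates $v_0$. So $p(y_1,\dots,y_d)v_0$ is a non-zero multiple of $v_d\ne0$, a contradiction.
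\end{proof}

\begin{theorem}\label{thm:range}
If the multiplication or the comultiplication of $A$ satisfies a polynomial identity, then $S(A)\subseteq A$.
\end{theorem}

\begin{proof}
Suppose first that $A$ is a PI algebra. Apply Lemma~\ref{lem:staircase} to the non-zero module $A/\ker S$. Let $b\in A$ represent $x$, so that $S(b)\neq0$, and let $e\in A$ fix the elements of $F$. Then $A(1-e)$ annihilates $F$, whence $A(1-e)Ab\subseteq\ker S$. Using local units, $S(gb)=S(egb)$ for all $g\in A$. Take $a$ with $\eps(a)=1$, and write $t_2(e\ox a)=\sum x_i\ox y_i$. For every $c\in A$,
$$
S(b)c=S(b)S(a_1)a_2c=S(a_1b)a_2c=S(ea_1b)a_2c=\sum S(x_ib)y_ic .
$$
Thus $S(b)=\sum S(x_ib)y_i\in A$, and Proposition~\ref{prop:range}~(d) holds.

Suppose now that the comultiplication satisfies a polynomial identity. Apply Lemma~\ref{lem:staircase} to the left $B$-module $A$, obtaining a non-zero $a\in A$ and a finite set $F\subseteq A$. Since $t_1$ is injective, $\Delta(a)\ne 0$; choose $b$ with $\Delta(a)(b\ox 1)\neq0$. Let $W\subseteq A$ be a finite-dimensional subspace with $t_1(F\ox b)\subseteq A\ox W$. If $\omega\in A^*$ vanishes on $W$, then $\omega(-\,b)$ annihilates $F$, and hence also $B\triangleright a$. So for all $\psi\in A^*$ and $c\in A$,
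$$
\omega(a_1b)\psi(a_2c)=\eps\big(\omega(-\,b)\triangleright(\psi(-\,c)\triangleright a)\big)=0 .
$$
This means that $\Delta(a)(b\ox c)\in W\ox A$ for all $c$. If $e$ is a local unit for $W$, then $\Delta(a)(b\ox 1)=t_2(e\ox a)(b\ox1)\in A\ox A$, and Proposition~\ref{prop:range}~(c) holds.
\end{proof}

\section{Hopf algebras with small simple comodules}

In this section $H$ is an ordinary Hopf algebra over a field $K$. For a finite-dimensional right $H$-comodule $X$ and a right $H$-module $M$, consider the map
$$
\sigma_X\colon X\ox M\to X\ox M,\qquad x\ox w\mapsto x_0\ox wx_1 .
$$
It is natural in $X$, and it is the identity if $X$ is the trivial comodule. On $X\ox Y\ox M$ we have $\sigma_{X\ox Y}=\sigma_Y\sigma_X$, each factor acting on the evident pair of legs.

The proof below works with a comodule which maximizes a ratio of dimensions. An extremal choice of this kind is used by Skryabin in \cite{Skryabin:freeness}. For a related use of the coevaluation, under a hypothesis of finite uniform dimension, see \cite[Section~3.1]{ChaoDaiXu}.

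\begin{theorem}\label{thm:small}
Let $H$ be a Hopf algebra whose simple comodules have bounded dimension. Then the following hold.
\begin{enumerate}
\item The map $\sigma_X$ is injective for all $X$ and $M$.
\item The transpose $u^t$ of any multiplicative matrix $u$ over $H$ is invertible.
\item The antipode of $H$ is bijective.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Fix $M$, and suppose that $0\neq\zeta\in\ker\sigma_Z$ for some $Z$. Choose a finite-dimensional subspace $W\subseteq M$ with $\zeta\in Z\ox W$. For a non-zero finite-dimensional comodule $X$ put
$$
\kappa(X)=\ker\sigma_X\cap(X\ox W),\qquad \rho(X)=\frac{\dim\kappa(X)}{\dim X}.
$$
The functor $\kappa$ is left exact, so $\rho(X)$ is at most the largest value of $\rho$ on a composition factor of $X$. On simple comodules $\rho$ takes only finitely many values, since $\rho\le\dim W$ and the denominators are bounded. We may therefore fix an $X$ at which $\rho$ attains its maximum over all non-zero finite-dimensional comodules.

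Since $\sigma_{X\ox Y}=\sigma_Y\sigma_X$, we have $\kappa(X)\ox Y\subseteq\kappa(X\ox Y)$, after reordering the legs. By maximality of $\rho(X)$,
\begin{equation}\label{eq:kappa}
\kappa(X\ox Y)=\kappa(X)\ox Y\qquad\text{for every } Y .
\end{equation}
Let $(x_i)$ be a basis of $X$, with dual basis $(x^i)$. The coevaluation $\gamma=\sum x_i\ox x^i$ spans a trivial subcomodule of $X\ox X^*$. By naturality, $\gamma\ox\zeta\in\kappa(X\ox X^*\ox Z)$. Choose a functional $f$ on $Z$ such that $w=(f\ox\id)\zeta$ is non-zero. Use \eqref{eq:kappa} with $Y=X^*\ox Z$, and contract the leg $X^*$ against $x_i$ and the leg $Z$ against $f$. This gives $x_i\ox w\in\kappa(X)$ for every $i$. Consequently $\sigma_{X\ox X^*}(\gamma\ox w)=0$. But naturality gives $\sigma_{X\ox X^*}(\gamma\ox w)=\gamma\ox w\neq0$, a contradiction.

(2) Let $X$ be the comodule with coaction $x_j\mapsto\sum_i x_i\ox u_{ij}$. Let $M$ be the right module with generators $w_j$ and relations $\sum_j w_ju_{ij}=0$, one for each $i$. Then $\sigma_X(\sum x_j\ox w_j)=0$, so $M=0$ by (1). This says that $u^t$ has a right inverse. The Hopf algebra $H^{\mathsf{op,cop}}$ also satisfies the hypothesis, and $u^t$ is a multiplicative matrix for it. So $u$ has a right inverse over $H\op$, which is to say that $u^t$ has a left inverse over $H$.

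(3) By (2), $\sigma_X$ is always bijective. Let $C\subseteq H$ be a finite-dimensional subcoalgebra. Take $M=H$, and let $X$ be the comodule corresponding to the left regular $C^*$-module. Then $\sigma_X$ is left multiplication by the inclusion $C\to H$ in the convolution algebra $C^*\ox H\op=\Hom(C,H\op)$. So the inclusion is invertible there. By uniqueness, these inverses agree as $C$ varies, and they define an antipode for the bialgebra $H\op$. Such an antipode is inverse to that of $H$.
\end{proof}

\section{Bijectivity of the antipode}

\subsection{The maps $\tau_X$}
Assume that $S(A)\subseteq A$. Then $t_4$ is an endomorphism of $A\ox A$ which is right $A$-linear in the first leg. For each $A$-module $X\cong A\ox_AX$ it induces a map
$$
\tau_X\colon X\ox A\to X\ox A,\qquad x\ox a\mapsto a_1x\ox a_2 ,
$$
natural in $X$, with $\tau_A=t_4$.

\begin{proposition}\label{prop:criterion}
If $S(A)\subseteq A$, then the following assertions are equivalent.
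\begin{itemize}
\item[{(a)}] $A$ is regular.
\item[{(b)}] $\tau_X$ is injective for every simple module $X$.
\item[{(c)}] $\tau_X$ is injective for every module $X$.
\end{itemize}
\end{proposition}

\begin{proof}
If $t_4$ is invertible then so is each $\tau_X$. Thus (a)$\Rightarrow$(b).

(b)$\Rightarrow$(c). Let $\zeta=\sum x_i\ox a_i$ be a non-zero element of $\ker\tau_X$, with the $a_i$ linearly independent. The submodule generated by the $x_i$ is non-zero and finitely generated, so it has a simple quotient $Y$. Some $x_i$ has non-zero image in $Y$. Hence $\zeta$ maps to a non-zero element of $\ker\tau_Y$.

(c)$\Rightarrow$(a). Since $t_4=\tau_A$ is injective, \eqref{eq:t34} shows that $S$ is injective. Let $A'$ be the vector space $A$ with the action $a\cdot x=S^2(a)x$. It is spanned by elements $S(c)x$. If $cS(e)=c$ then $e$ fixes $S(c)x$, so $A'$ is a module in our sense. For such $c$ and $e$, it follows from \eqref{eq:inverse} that
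$$
t_2^{-1}(c\ox a)=(c\ox 1)\cdot(S\ox\id)t_4(e\ox a).
$$
Applying $S\ox\id$ and multiplying on the right by $x\ox1$, we obtain
$$
(S\ox\id)t_2^{-1}(c\ox a)\cdot(x\ox 1)=S^2(a_1e)S(c)x\ox a_2=\tau_{A'}\big(S(c)x\ox a\big).
$$
As $t_2^{-1}$ is onto and $S(A)A=A$, the map $\tau_{A'}$ is onto.

Now $S^2$ is an injective module map $A\to A'$; let $Q$ be its cokernel. The snake lemma gives an exact sequence
$$
\ker\tau_Q\longrightarrow\operatorname{coker}\tau_A\longrightarrow\operatorname{coker}\tau_{A'},
$$
whose outer terms vanish. Thus $t_4$ is bijective. By \eqref{eq:t34}, so are $S\colon A\to A$ and $t_3$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be a multiplier Hopf algebra over any field. If its multiplication or its comultiplication satisfies a polynomial identity, then $A$ is regular.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:range} we have $S(A)\subseteq A$, so Proposition~\ref{prop:criterion} is available.

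Suppose that $A$ is a PI algebra, and let $X$ be a simple module. It is finite-dimensional over the centre $K$ of its endomorphism ring, and $\tau_X$ is unchanged if we regard $X$ as an $A_K$-module. Injectivity may be tested after extending scalars. So we may assume that $K$ is algebraically closed and that $X$ is a finite-dimensional $A_K$-module. By Sections~\ref{sect:two} and~\ref{sect:PI}, the simple comodules of the Hopf algebra $H=(A_K)^\circ$ have bounded dimension. Regard $A_K$ as a right $H$-module by means of $\triangleleft$. Then
$$
\tau_X(x\ox a)=x_0\ox(a\triangleleft x_1)=\sigma_X(x\ox a),
$$
so $\tau_X$ is injective by Theorem~\ref{thm:small}~(1). This verifies Proposition~\ref{prop:criterion}~(b).

Suppose now that the comultiplication satisfies \eqref{eq:coPI}. We begin with an observation about the right $B_0$-module $A$. Let $b\in A$ and $\omega\in A^*$. For $a$ in any given finite subset of $A$, and a suitable local unit $e$,
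$$
(\omega\ox\id)t_4(b\ox a)=a\triangleleft\omega(e-b),\qquad
(\omega\ox\id)t_2(b\ox a)=a\triangleleft\omega(b-e).
$$
Hence $t_2$ and $t_4$ induce endomorphisms of $A\ox V$ for every $B_0$-subquotient $V$ of $A$, and these commute with the $B_0$-linear endomorphisms of $V$. In the same way $\tau_X$ induces an endomorphism of $X\ox V$.

Suppose that $\zeta=\sum x_i\ox a_i$ is a non-zero element of $\ker\tau_X$, this time with the $x_i$ linearly independent. The $B_0$-module generated by the $a_i$ has a simple quotient $V$, and $\zeta$ has non-zero image in $X\ox V$. Thus the endomorphism of $X\ox V$ induced by $\tau_X$ is not injective.

Since $B_0$ is a PI algebra, $V$ has a finite basis $v_1,\dots,v_n$ over the centre $K$ of its endomorphism ring. The maps induced on $A\ox V=A_K\ox_KV$ are $K$-linear, and they satisfy $(c\ox1)t_4(b\ox v)=t_2(c\ox v)(b\ox 1)$. So there are multipliers $u_{ij}\in M(A_K)$ with
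$$
t_4(b\ox v_i)=\sum_j u_{ij}b\ox v_j,\qquad t_2(b\ox v_i)=\sum_j bu_{ij}\ox v_j .
$$
For $\phi\in B_0$, extended $K$-linearly, we have $v_i\triangleleft\phi=\sum_j\phi(u_{ij})v_j$. The functionals $\phi\ox\psi$ separate the elements of $M(A_K\ox_KA_K)$. Hence the module axioms for $V$ say that $u$ is a multiplicative matrix.

Let $\overline K$ be an algebraic closure of $K$. Then $u$ is a multiplicative matrix over the Hopf algebra $H=(A_{\overline K})^c$. By Section~\ref{sect:PI}, \eqref{eq:coPI} holds in $H$. So $H^*$ is a PI algebra, and the simple $H$-comodules have bounded dimension. By Theorem~\ref{thm:small}~(2), $u^t$ is invertible over $M(A_{\overline K})$. But the endomorphism induced by $\tau_X$ on $X\ox V=(X_K)^n\subseteq(X_{\overline K})^n$ is multiplication by $u^t$, so it is injective. This contradiction verifies Proposition~\ref{prop:criterion}~(c).
\end{proof}

\begin{corollary}
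Every Hopf algebra which satisfies a polynomial identity has a bijective antipode.
\end{corollary}

\begin{remark}
The polynomial identity cannot be replaced by the existence of enough finite-dimensional modules. Takeuchi's free Hopf algebra \cite{Takeuchi} on the $2\times2$ matrix coalgebra is presented by invertible matrices $u^{(r)}$, for $r\geq0$, with $u^{(r+1)}=((u^{(r)})^{-1})^t$. Let $k$ have characteristic zero, let $P$ be the flip of $k^2\ox k^2$, and let $Q$ be its transpose in the first leg, so that $Q^2=2Q$. Starting from the value $u^{(0)}=1-P/2$ of Yang's $R$-matrix, one finds, up to non-zero scalars,
$$
u^{(2r)}=1-\frac{P}{2r+2},\qquad u^{(2r+1)}=1+\frac{Q}{2r+2}.
$$
All of these are invertible, so they define a two-dimensional module. On it, $(u^{(0)})^t=1-Q/2$ is singular. The common annihilator of all finite-dimensional modules is a Hopf ideal. The quotient by this ideal is therefore a residually finite-dimensional Hopf algebra whose antipode is not bijective.
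\end{remark}

\section{Modules of bounded dimension}

If only the simple modules of $A$ are assumed to be small, then $A$ need not satisfy a polynomial identity, and Lemma~\ref{lem:staircase} is no longer available. In this section we control the antipode by another method, which applies to every multiplier Hopf algebra.

The dual $H^*$ of a Hopf algebra $H$ is a Hopf monoid in the symmetric monoidal category of linearly compact vector spaces, with the exact monoidal product $H^*\hox H^*=(H\ox H)^*$. So Sweedler notation can be used in $H^*$. The following lemma is an algebraic counterpart of results for group-like projections \cite[Proposition~1.6]{LandstadVanDaele} and idempotent states \cite{FranzSkalski}. Those use positivity, for which we substitute a dimension count.

\begin{lemma}\label{lem:pi}
Let $H$ be a Hopf algebra, and let $\pi\in H^*$ satisfy $\eps(\pi)=1$ and
\begin{equation}\label{eq:pi}
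\Delta(\pi)(1\ox\pi)=\pi\ox\pi=(\pi\ox 1)\Delta(\pi).
\end{equation}
Then $S(\pi)=\pi$.
\end{lemma}

\begin{proof}
The subspaces
\begin{align*}
R&=\{r\in H^*\mid\Delta(r)(1\ox\pi)=r\ox\pi\},\\
L&=\{l\in H^*\mid(\pi\ox 1)\Delta(l)=\pi\ox l\}
\end{align*}
are closed unital subalgebras containing $\pi$. By coassociativity, $\Delta(R)\subseteq H^*\hox R$ and $\Delta(L)\subseteq L\hox H^*$. In particular $\Delta(\pi)\in L\hox R$. Applying the counit gives $r\pi=\eps(r)\pi$ and $\pi l=\eps(l)\pi$. Hence, for $r\in R$,
\begin{equation}\label{eq:move}
(1\ox r)\Delta(\pi)=(S(r_1)\ox 1)\Delta(r_2\pi)=(S(r)\ox 1)\Delta(\pi).
\end{equation}

By \eqref{eq:pi} we have $\pi S(\pi)=\pi\pi_1S(\pi_2)=\pi$. Therefore $\pi S(r)=\pi S(r\pi)=\eps(r)\pi$ for $r\in R$, and so
$$
(\pi\ox 1)\Delta(S(r))=\pi S(r_2)\ox S(r_1)=\pi\ox S(r).
$$
Thus $S(R)\subseteq L$, and symmetrically $S(L)\subseteq R$.

For the rest of the proof, modules are finite-dimensional, continuous left modules. By means of $S$, the dual of an $L$-module is an $R$-module, and conversely. Let $M$ be an $L$-module and $N$ an $R$-module. We may identify $\Hom_R(M^*,N)$ with the space of those $\xi\in M\ox N$ for which $(1\ox r)\xi=(S(r)\ox 1)\xi$ for all $r\in R$. By \eqref{eq:move}, this space contains the image of $\Delta(\pi)$. Moreover any such $\xi$ satisfies $\Delta(\pi)\xi=(\pi_1S(\pi_2)\ox 1)\xi=\xi$. So
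$$
\Hom_R(M^*,N)=\Delta(\pi)(M\ox N)
$$
is a natural retract of $M\ox N$. It is therefore exact in $N$; that is, $M^*$ is projective.

Now let $N$ be simple and take $M=N^*$. The evaluation $N^*\ox N\to K$, where $K$ is the base field of $H$, is unchanged by precomposition with $\Delta(\pi)$, because $S(\pi_1)\pi_2=1$. Thus $\Delta(\pi)$ is non-zero on $N^*\ox N$, and there is a non-zero $R$-module map $N^{**}\to N$. It is onto since $N$ is simple, and it is invertible by dimension. So every simple $R$-module is projective, and every $R$-module is semisimple.

If $N$ is a simple $R$-module, then $\pi N$ is a submodule on which $R$ acts through $\eps$. So either $\pi N=0$ or $N$ is trivial, and in both cases $\pi r=\eps(r)\pi$ on $N$. By semisimplicity this identity holds on every $H^*$-module, and hence in $H^*$. Taking $r=\pi$ in \eqref{eq:move} now gives
$$
(S(\pi)\ox 1)\Delta(\pi)=(1\ox\pi)\Delta(\pi)=\pi\ox\pi .
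$$
Apply $\id\ox S$ and multiply, to get $S(\pi)=\pi S(\pi)=\pi$.
\end{proof}

\begin{theorem}\label{thm:bounded}
Let $A$ be any multiplier Hopf algebra, let $a\in A$, and let $n\geq1$. There is an $e\in A$ with the following property: for every field extension $K$ of $k$, the multiplier $S(a)$ and the element $S(a)e$ of $A$ act in the same way on every $A_K$-module of dimension at most $n$.
\end{theorem}

\begin{proof}
Suppose not. For each finite subset $\lambda$ of $A$ choose a local unit $e_\lambda$ for $\lambda$. There are then a field $K_\lambda$, an $A_{K_\lambda}$-module $Z_\lambda$ of dimension at most $n$, and a vector $z_\lambda\in(1-e_\lambda)Z_\lambda$ with $S(a)z_\lambda\neq0$. Note that $bz_\lambda=0$ for $b\in\lambda$. Fix an ultrafilter containing all the sets $\{\lambda\mid b\in\lambda\}$, and let $K$ be the ultraproduct of the $K_\lambda$.

Let $\mathcal T$ be the category whose objects are the families $X=(X_\lambda)$ of $A_{K_\lambda}$-modules of bounded dimension, the bound depending on $X$, and whose hom-spaces are the ultraproducts of the hom-spaces. It is an essentially small $K$-linear monoidal category with left duals. Taking ultraproducts defines a strong monoidal functor $U$ from $\mathcal T$ to finite-dimensional $K$-vector spaces. By Tannaka reconstruction \cite{JoyalStreet}, the algebra of natural endomorphisms of $U$ is the dual $H^*$ of a Hopf algebra $H$, with
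$$
\Delta(\theta)_{X,Y}=\theta_{X\ox Y},\qquad\eps(\theta)=\theta_K,\qquad S(\theta)_X=(\theta_{X^*})^t .
$$

The algebra $M(A)$ acts diagonally on each $UX$. The image of $A\ox K$ in $\End_K(UX)$ is finite-dimensional, so by local units it has an identity element $\pi_X$. This is the action of some $e\in A$, and then also of any local unit for $e$. Consequently any finitely many of the $\pi_X$ are given by a single element of $A$. It follows that $\pi$ is natural, so $\pi\in H^*$; and $\eps(\pi)=1$.

We check \eqref{eq:pi}. Given $X$ and $Y$, let $e$ act as $\pi$ on $UX$, $UY$ and $U(X\ox Y)$. The image of $A\ox A\ox K$ in $\End_K(UX\ox UY)$ has identity element $\pi_X\ox\pi_Y$. It contains $\pi_{X\ox Y}(1\ox\pi_Y)$, since this is the action of $t_1(e\ox e)$. Hence
$$
\pi_{X\ox Y}(1\ox\pi_Y)=\pi_{X\ox Y}(\pi_X\ox\pi_Y).
$$
As $t_1$ is onto, we can write $e\ox e=\sum\Delta(p_i)(1\ox q_i)$. Since $\pi_{X\ox Y}$ is a left identity for the action of each $\Delta(p_i)$, the right hand side above is $\pi_X\ox\pi_Y$. This is the first equality of \eqref{eq:pi}, and the second follows symmetrically from $t_2$.

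By Lemma~\ref{lem:pi}, the transpose of $\pi_{X^*}$ is $\pi_X$. Transposing the identity $\pi_{X^*}a=a$ on $U(X^*)$, we obtain $S(a)\pi_X=S(a)$ on $UX$. Now take $X=(Z_\lambda)$ and $z=(z_\lambda)\in UX$. Every element of $A$ annihilates $z$, so $\pi_Xz=0$ and hence $S(a)z=0$. This contradicts the choice of the $z_\lambda$.
\end{proof}

\begin{corollary}\label{cor:bounded}
Let $A$ be a multiplier Hopf algebra.
\begin{enumerate}
\item If the quotient of $A$ by its Jacobson radical is a PI algebra, then $S(A)\subseteq A$.
\item If the simple $A$-modules have bounded finite dimension over $k$, then $A$ is regular.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases there is an $n$ such that each simple $A$-module is an $A_K$-module of dimension at most $n$, for some $K$. We first deduce from this that $S(A)\subseteq A$.

Given $b\in A$, choose $a$ with $ab=b$, so that $S(b)=S(b)S(a)$. By Theorem~\ref{thm:bounded} there is an $e\in A$ such that the multiplier $r=S(a)(1-e)$ annihilates every simple module. Thus $Ar$ lies in the Jacobson radical of $A$. We have $S(b)=S(b)r+S(b)e$. If $f$ is a local unit for $S(b)e$, then $y=(1-f)S(b)$ satisfies $y=yr$. For $c\in A$, let $g$ be a local unit for $cy$. Then $cy=cy\cdot gr$ with $gr$ in the radical, so $cy=0$. Hence $y=0$, and $S(b)=fS(b)\in A$. This proves (1).

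In case (2), the simple comodules of $A^\circ$ have bounded dimension, and they are precisely the simple $A$-modules. As in the proof of Theorem~\ref{thm:main}, for each of them $\tau_X=\sigma_X$, which is injective by Theorem~\ref{thm:small}. So $A$ is regular by Proposition~\ref{prop:criterion}.
\end{proof}

\end{document}
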